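\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Stationary points in the random Procrustes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the stationary points of the least squares cost $\|AX-B\|^2$ on
$N\times k$ matrices $X$ with orthonormal columns, for independent Gaussian
$A$ and $B$. Their mean number was known for $k=1$, where the noise $B$
removes stationary points. For general $k$ we express it exactly through the
joint eigenvalue density of one real Wishart matrix, and we prove that weak
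noise has the opposite effect once $k\geq2$. For growing $k$ the mean number
rises from $2^k{N\choose k}$ to an exponential in $k^2$. In particular, if $k/N$
tends to any limit in $(0,1)$, noise of small fixed strength $\sigma$ produces
on average at least $\exp(c\sigma N^2)$ stationary points.
\end{abstract}

\section{Introduction}\label{intro}

The number of stationary points is a basic measure of how rugged a random
function of many variables is. The Kac--Rice formula turns its mean into a
problem of Random Matrix Theory, which has been solved for Gaussian functions on
Euclidean space and on the sphere \cite{F04,ABC}. A recurring finding is
topology trivialisation: a random linear term of growing strength removes
stationary points until only those forced by topology are left \cite{FLD}.

Much less is known when the variable is itself a matrix. The standard example
is the Procrustes problem of multivariate data analysis \cite{GD}. Given real
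matrices $A$ and $B$ of sizes $M\times N$ and $M\times k$, one minimises
\be
\label{H}
H(X)=\frac12\Tr\,(AX-B)^T(AX-B)\ ,\qquad X^TX=1_k\ ,
\ee
over the Stiefel manifold of orthonormal frames $X$ of size $N\times k$. For
$k=N$, or when $H$ is the Euclidean distance to a given matrix, the singular
value decomposition solves the problem and there are generically $2^k$ stationary points
\cite{Sch,LLY}. In the unbalanced case $k<N$ with general $A$ no such solution
is available \cite{EP}.

Fyodorov and Tublin \cite{FT1,FT2} initiated the statistical study of
(\ref{H}), with Gaussian $A$ and Gaussian noise $B$ of relative variance
$\sigma^2$. They solved the case $k=1$. There the mean number of stationary
points starts from its largest possible value $2N$, drops to a fraction of it at
$\sigma^2\sim N^{-1}$, and reaches order one at $\sigma^2\sim N^{-1/3}$. To our
knowledge the count has remained open for all $1<k<N$. The Lagrange multiplier
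is then a matrix, and the Hessian couples the motion of the plane spanned by
$X$ to rotations inside that plane.

Here we derive the mean number for all $k$, and show that the picture found for
$k=1$ does not carry over. As $\sigma\to0$ each of the ${N\choose k}$ invariant
planes of $A^TA$ carries $2^k$ stationary points, giving
\be
\cN_0=2^k{N\choose k}
\ee
in total. We prove that weak noise increases this number, and that for large
$k$ it does so by a factor exponential in $k^2$. The cause is a resonance between the two
kinds of motion, which cannot occur for a single column.

The exact formula (\ref{exact}) is obtained in section \ref{role}. We apply it
to matrices of fixed size in section \ref{fixed}, to $1\ll k\ll N$ in section
\ref{slim}, and to $k$ proportional to $N$ in section \ref{wide}, with the
results (\ref{res1}), (\ref{res2}) and (\ref{res3}). Section \ref{concs} contains a summary and
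the questions that remain.

\section{The role of the Lagrange multipliers as Wishart eigenvalues}
\label{role}

Let $1\leq k<N\leq M$ and $\nu=M-N$. The entries of $A$ and $B$ are independent
centred Gaussians of variance $1/N$ and $\sigma^2/N$ respectively, with
$\sigma>0$. We write $\cN$ for the number of stationary points of (\ref{H}) and
$\langle\ldots\rangle$ for averages. Volumes and determinants of quadratic
forms refer to the norm $\|Y\|_2^2=\Tr Y^\dag Y$, while $\|Y\|$ is the operator
norm.

With $W=A^TA$, a frame $X$ is stationary if
\be
\label{stat}
WX-X\La=A^TB
\ee
for a symmetric $k\times k$ matrix $\La$, whose eigenvalues we call $\la_a$. For
fixed $A$ of rank $N$ the left hand side is a smooth map of $(X,\La)$ between
manifolds of dimension $Nk$, and the right hand side is a nondegenerate
Gaussian. By Sard's theorem all stationary points are almost surely
nondegenerate. Since null sets are mapped to null sets, their $\la_a$ are also
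distinct, nonzero and outside the spectrum of $W$.

The Gaussian Kac--Rice formula \cite{AW} applies conditionally on $A$.
Averaging over $A$ and using orthogonal invariance gives
\be
\label{KR}
\langle\cN\rangle={\rm Vol(St)}\,
\Big\langle\delta\big(\nabla H(X_0)\big)\,
\big|\det\nabla^2H(X_0)\big|\Big\rangle\ ,\qquad X_0=(1_k\ \,0)^T .
\ee
The delta function is meant in the sense of the coarea formula on the space of pairs
$(A,B)$, so we may resolve it in any convenient variables.

Split $A=(A_1\ A_2)$ after the $k$th column, and put $E=A_1-B$ and $T=E^TE$. The
point $X_0$ is stationary if $A_2^TE=0$ and $L=E^TA_1$ is symmetric. In that case
$L=\La$, so $T$ is invertible almost everywhere on the constraint. We can write
\be
A_1=\frac{E}{1+\sigma^2}+\sqrt s\,Z\ ,\qquad s=\frac{\sigma^2}{1+\sigma^2}\ ,
\ee
where $Z$ is independent of $E$ and has independent Gaussian entries of variance $1/N$. Up to constants
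independent of $\sigma$, the Wishart density of $T$ \cite{Muir}, the density of
$A_2^TE$ at zero and the density of $L$ at $\La$ are
\bea
&&(1+\sigma^2)^{-Mk/2}\det T^{(M-k-1)/2}\,
\e^{-\frac{N}{2(1+\sigma^2)}\Tr T}\ ,\qquad \det T^{-(N-k)/2}\ ,\nn\\
&&s^{-k^2/2}\det T^{-k/2}\exp\Big[-\frac{N}{2s}\Tr\Big(\La-\frac{T}{1+\sigma^2}
\Big)T^{-1}\Big(\La-\frac{T}{1+\sigma^2}\Big)\Big]\ .
\eea
We multiply them and pass from $T$ to $U=\La T^{-1}\La$, which preserves the
measure $\det T^{-(k+1)/2}dT$. With $U=\La+\sigma\Ga$ the result is
\be
\label{weight}
\fl\sigma^{-k^2}(1+\sigma^2)^{-k(M-k)/2}\,
\frac{|\det\La|^{\nu}}{\det U^{(\nu+k+1)/2}}\,
\exp\Big[-\frac N2\Tr\big(U+\Ga U^{-1}\Ga\big)\Big]\,dU\,d\La\ .
\ee

Next we need the Hessian. We rotate the columns so that $\La$ is diagonal. A tangent
vector at $X_0$ consists of an antisymmetric $k\times k$ block $\Om$ and an
$(N-k)\times k$ block $Y$, with columns $\Om_a$ and $Y_a$. The Hessian is the form
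$\|A_1\Om+A_2Y\|_2^2-\Tr\La(\Om^T\Om+Y^TY)$. The part of $A_1$ in the range of
$E$ has Gram matrix $U$, and $A_2$ is orthogonal to that range. Hence this form equals
\be
\sigma\Tr\Om^T\Ga\Om+\sum_{a=1}^k\Big(|\sqrt s\,Z'\Om_a+A_2'Y_a|^2
-\la_a|Y_a|^2\Big)\ ,
\ee
where $Z'$ and $A_2'$ are independent Gaussian matrices with $M-k$ rows and entries of variance $1/N$. Let
$w_1,\ldots,w_{N-k}$ be the eigenvalues of $A_2'^TA_2'$, and let $w_i=0$ for
$N-k<i\leq M-k$. Eliminating the $Y_a$ by a Schur complement we find
\be
\label{det}
\fl\det\nabla^2H=\sigma^{n}\det[K_\Ga+\kappa R]\prod_{a=1}^k
\det[A_2'^TA_2'-\la_a]\ ,\qquad n=\frac{k(k-1)}2\ ,\quad
\kappa=\frac{\sigma}{1+\sigma^2}\ .
\ee
Here $K_\Ga$ and $R$ are the following forms on the $n$-dimensional space of
antisymmetric matrices:
\be
\label{KRdef}
\fl K_\Ga(\Om)=\Tr\Om^T\Ga\Om\ ,\qquad
R(\Om)=\sum_{a=1}^k\Om_a^T\,r(\la_a)\,\Om_a\ ,\qquad
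r(\la)=\sum_{i=1}^{M-k}\frac{\la}{\la-w_i}\,v_iv_i^T\ .
\ee
The $v_i\in\mathbb R^k$ are independent centred Gaussian vectors of covariance
$1_k/N$. If $\Ga$ has eigenvalues $g_a$, then $K_\Ga$ has eigenvalues
$(g_a+g_b)/2$ with $a<b$.

The characteristic polynomials in (\ref{det}) can be absorbed into a larger
ensemble, as was done for a single one in \cite{F04,ABC,FT2}. Together with the
Vandermonde determinants of the $\la_a$ and of the $w_i$ they build up the joint
eigenvalue density of $W$ itself,
\be
P_N(x)\propto\prod_{i<j}^N|x_i-x_j|\prod_{i=1}^N|x_i|^{(\nu-1)/2}\e^{-Nx_i/2}\ ,
\qquad x=(\la,w)\ .
\ee
We normalise it on $\mathbb R_+^N$ and use the same expression for negative $\la_a$.

The constant follows from two counts with known answers, because
${\rm Vol(St)}$ is the volume of the Grassmannian times that of $O(k)$. First,
$\frac12\Tr X^TWX$ has ${N\choose k}$ stationary planes. The calculation above
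with $B=0$, and without the condition on $L$, gives a Kac--Rice integrand
proportional to $P_N$, which must therefore be ${N\choose k}P_N$. This accounts for all
constants except ${\rm Vol}(O(k))(N/2\pi)^{k^2/2}$.

Second, let $\La>0$ and $F=\La^{1/2}\Xi$, where $\Xi$ is a $k\times k$ Gaussian matrix with entries of
variance $1/N$. The function $\Tr FO$ has $2^k$ stationary points $O\in O(k)$. At
these $\Ga=FO$ is symmetric, and its eigenvalues are the singular values of $F$
with all choices of sign. The Kac--Rice formula on $O(k)$ shows that at a
uniformly chosen stationary point $\Ga$ has the probability density
\be
\label{q}
\fl q_\La(\Ga)=c_k\det\La^{-k/2}\,\e^{-\frac N2\Tr\Ga\La^{-1}\Ga}\,|\det K_\Ga|\ ,
\qquad c_k=2^{-k}\,{\rm Vol}(O(k))\Big(\frac N{2\pi}\Big)^{k^2/2}.
\ee

In the variable $\Ga$ the powers of $\sigma$ in (\ref{weight}) and (\ref{det})
cancel. We arrive at our first result, valid for all $1\leq k<N\leq M$ and
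$\sigma>0$:
\be
\label{exact}
\fl\langle\cN\rangle=\cN_0\int_{\mathbb R^k}d\la\int_{\mathbb R_+^{N-k}}dw\
P_N(\la,w)\int_{\La+\sigma\Ga>0}d\Ga\ \omega_\sigma(\La,\Ga)\,
\big\langle|\det[K_\Ga+\kappa R]|\big\rangle_v\ ,
\ee
with
\be
\label{omega}
\fl\omega_\sigma(\La,\Ga)=\frac{c_k}{(1+\sigma^2)^{k(M-k)/2}}\,
\frac{|\det\La|^{(\nu+1)/2}}{\det[\La+\sigma\Ga]^{(\nu+k+1)/2}}\
\e^{-\frac N2\Tr(\sigma\Ga+\Ga(\La+\sigma\Ga)^{-1}\Ga)}\ .
\ee
Note that $\omega_0|\det K_\Ga|=q_\La$. For $k=1$ the determinant in (\ref{exact}) is
absent and the integral over $\Ga$ is a Bessel function $K_{\nu/2}$. This is the
case solved in \cite{FT1,FT2}.

To judge the lower bounds below we also record an elementary upper bound. Write
$\La=\sum_a\la_ao_ao_a^T$. By (\ref{stat}) the vectors
$y_a=Xo_a$ equal $(W-\la_a)^{-1}A^TBo_a$. Put $l=k(k+1)/2$. The $l$ equations
$o_a^To_b=\delta_{ab}$ are quadratic in the $o$'s. After clearing denominators, the $l$
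equations $y_a^Ty_b=\delta_{ab}$ have degree at most $2$ in the $o$'s and $2N$ in
the $\la$'s. Each stationary point gives $2^kk!$ solutions, which are isolated among the complex
solutions because the point is nondegenerate and the $\la_a$ are distinct. By the
multihomogeneous B\'ezout theorem \cite{MS}, the number of isolated solutions is
at most the coefficient of $x^ky^{k^2}$ in $(2Nx+2y)^l(2y)^l$. Hence almost surely
\be
\label{upper}
\cN\leq 2^{k^2}{l\choose k}\frac{N^k}{k!}=2^{k^2}\e^{O(k\log N)}\ .
\ee
For $k=1$ this reads $\cN\leq2N=\cN_0$.

\section{Stationary points for frames of fixed size}
\label{fixed}

The simplest setting is $\sigma\to0$ with $2\leq k<N$ and $M\geq N+2$ fixed. In
this section constants may depend on $M,N,k$. The integrand of (\ref{exact}) is
nonnegative, so for a lower bound we may keep only $\La>0$. Let $d{\cal M}$ be
$P_N\,\omega_0\,d\la\,dw\,d\Ga$ times the law of the $v_i$, and set
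\be
\fl D=\det[K_\Ga+\kappa R]=D_0+\kappa D_1+\ldots+\kappa^nD_n\ ,\qquad
\varsigma={\rm sgn}\,D_0\ ,\qquad h=\log(\omega_\sigma/\omega_0)\ .
\ee
By (\ref{q}) we have $\int|D_0|\,d{\cal M}=1$.

Let $\Pi$ stand for expressions
$C(1+\Tr\Ga\La^{-1}\Ga+\sum_ix_i+\sum_i|v_i|)^C$ with $C$ large. Each pole of $R$
comes with a form of rank one. Thus $D_j$ times
$V=\prod_a\prod_{i\leq N-k}(\la_a-w_i)$ is a polynomial, and $|D_j|\leq\Pi/|V|$. Moreover
\be
\label{integr}
\int\frac{\Pi}{\la_{\min}|V|}\,d{\cal M}<\infty\ .
\ee
Indeed $|V|$ is a factor of $P_N$. The Gaussian integral of $\omega_0$ over $\Ga$ is
proportional to $\prod_{a<b}(\la_a+\la_b)^{-1/2}$, whose singularity is removed by
$\prod_{a<b}|\la_a-\la_b|$. Finally $\la^{(\nu-3)/2}$ is integrable at zero for
$\nu\geq2$.

Put $\vartheta=\sigma\Pi/\sqrt{\la_{\min}}$, which bounds
$\|\sigma\La^{-1/2}\Ga\La^{-1/2}\|$, and restrict to the region
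${\cal A}=\{\vartheta\leq1/4\}$. It is invariant under $\Ga\to-\Ga$. Expanding
(\ref{omega}) there gives $|h-\sigma h_1|\leq\vartheta^2$ with
$|\sigma h_1|\leq\vartheta$, where $h_1$ is odd in $\Ga$. In particular
$\e^h\geq1+h\geq\frac12$. Writing $|D|=\varsigma D+2D_-$ with
$D_-=\max(-\varsigma D,0)$ we obtain
\be
\label{split}
\frac{\langle\cN\rangle}{\cN_0}\geq\int_{\cal A}(1+h)\,\varsigma D\,d{\cal M}
+\int_{\cal A}D_-\,d{\cal M}\ .
\ee
In the first integral the terms $\sigma h_1|D_0|$ and $\kappa\varsigma D_1$ are odd
in $\Ga$ and drop out. By (\ref{integr}) the higher terms contribute
$O(\sigma^2)$. So does $|D_0|$ on the complement of ${\cal A}$, where $1<16\vartheta^2$.
The first integral is therefore $1+O(\sigma^2)$.

For the second integral we choose a base point as follows. The $x_i$ are positive and
distinct, except that $\la_1=w_1$. The form $K_\Ga$ has a simple zero eigenvalue, and its null
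vector satisfies $v_1^T\Om_1\neq0$. Nearby, with $u=\la_1-w_1$, the form $R$ is
bounded apart from the term $(\la_1/u)(v_1^T\Om_1)^2$. Consequently
\be
D=D_0+O(\sigma)+\frac\sigma u\,D'\ ,
\ee
where $D'$ has a fixed sign and stays away from zero for small $\sigma$. The
derivative of $D_0$ along $\Ga\to\Ga+t$ does not vanish at the base point, so $D_0$ can serve as a
local coordinate.

Let $\sqrt\sigma\leq u\leq u_0$ with $u_0$ small. If $D_0$ has the
sign opposite to $D'$ and $|D_0|\leq c\sigma/u$ with $c$ small, then $D_-\geq c\sigma/u$.
Near the base point the density of ${\cal M}$ is at least a multiple of $u$, and for small $\sigma$ we are inside ${\cal A}$. The
second integral in (\ref{split}) is thus at least a multiple of
$\int_{\sqrt\sigma}^{u_0}u\,(\sigma/u)^2du$.

This logarithm dominates the error $O(\sigma^2)$. We have shown that for all
$2\leq k<N$ and $M\geq N+2$ there is $c>0$ such that
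\be
\label{res1}
\langle\cN\rangle\ \geq\ \cN_0\Big(1+c\,\sigma^2\log\frac1\sigma\Big)
\ee
for all sufficiently small $\sigma>0$. By (\ref{upper}) no such increase is possible for
$k=1$.

\section{Stationary points for large narrow frames}
\label{slim}

From now on $N\to\infty$ and $M/N\to\mu\in(1,\infty)$. The eigenvalues of $W$
then follow the Marchenko--Pastur density \cite{MP}
\be
\rho(\la)=\frac{\sqrt{(\la_+-\la)(\la-\la_-)}}{2\pi\la}\ ,\qquad
\la_\pm=(\sqrt\mu\pm1)^2\ .
\ee
The function $b(\zeta)=\int\zeta(\zeta-x)^{-1}\rho(x)dx$ is H\"older continuous
with exponent $\frac12$ up to the real axis from either side. On the support, with
$\beta(\la)=(\la+\mu-1)/2$,
\be
\label{bv}
\mu-1+b(\la\pm i0)=\beta(\la)\mp i\pi\la\rho(\la)\ ,\qquad
\beta^2+(\pi\la\rho)^2=\mu\la\ .
\ee
We also use eigenvalue rigidity \cite{PY}. Let $\gamma_i$ be the $i/N$-quantile of
the Marchenko--Pastur law with ratio $M/N$. For every $\eps>0$, with probability
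tending to one, the $i$th smallest eigenvalue of $W$ is for all $i$ within
$N^{-2/3+\eps}\min(i,N+1-i)^{-1/3}$ of $\gamma_i$.

In this section we assume, for some $\delta>0$,
\be
\label{regime}
k\geq N^\delta\ ,\qquad \alpha=k/N\to0\ ,\qquad \sigma^2/\alpha\to\tau\in(0,\infty)\ .
\ee
We bound (\ref{exact}) by Jensen's inequality with respect to a trial measure.
Fix $\la_0\in(\la_-,\la_+)$ and put $\beta=\beta(\la_0)$ and
$p=\pi\sqrt{\tau\la_0}\,\rho(\la_0)$. As $\la_0$ varies $p$ takes every value in
$(0,\sqrt\tau]$, the largest one at $\la_0=\mu-1$.

Under $P_N$ the list $(\la,w)$ is the spectrum of $W$ in random order. Let
$J=[\gamma_{i_0},\gamma_{i_1}]$ be an interval around $\la_0$ of length
$\theta\sim\alpha^{1/4}$. We require the $\la_a$ to have ranks in $(i_0,i_1]$. This event is
independent of the spectrum and has probability at least $N^{-k}=\e^{-o(k^2)}$.

Independently we draw $\Ga'$ from the density (\ref{q}) with $\La=\la_01_k$. Its
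eigenvalues are singular values of a square Gaussian matrix with independent signs. Hence
those of $\Ga'/\sqrt{\alpha\la_0}$ are bounded by $3$ with probability tending to one,
and they follow the semicircle law $\rho_{\rm sc}$ on $[-2,2]$. In (\ref{exact}) we substitute
\be
\Ga=\Ga'+\sqrt\alpha\,f\ ,\qquad f=t-\sqrt\tau\beta\ ,
\ee
and average over $t$ uniformly in $[-\eps,\eps]$. As in \cite{Wegner}, this average
will remove the singularity of the logarithm.

We condition on an event $\cE$ of probability $1-o(1)$, not involving $t$, on which
rigidity and these properties of $\Ga'$ hold. On $\cE$ we have
$\|\La+\sigma\Ga-\la_0\|\to0$ and $\Tr\Ga'=o(k\sqrt\alpha)$. Equations (\ref{omega})
and (\ref{bv}) then give, uniformly,
\be
\label{cost}
\fl\frac1{k^2}\log\frac{\omega_\sigma(\La,\Ga)}{\omega_0(\la_01_k,\Ga')}
\ \to\ -\frac{\tau\mu}2-\frac{\sqrt\tau\beta f}{\la_0}-\frac{f^2}{2\la_0}
\ =\ -\frac{p^2}2-\frac{t^2}{2\la_0}\ .
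\ee
With $K_0=K_{\Ga'}/\sqrt\alpha$ and
$K=K_0-\sqrt\tau\beta+\kappa R/\sqrt\alpha$, Jensen's inequality yields
\be
\label{jensen}
\fl\frac{\log\langle\cN\rangle}{k^2}\geq-\frac{p^2}2-\frac{\eps^2}{2\la_0}
+\frac1{k^2}\Big\langle\log|\det[K+t]|-\log|\det K_0|\Big\rangle-o(1)\ ,
\ee
where the average on the right is over the trial measure.

The spectrum of $K_0$ tends to the law of $\sqrt{\la_0}(x+y)/2$, with $x,y$
independent semicircular variables. We will show that the mean spectrum of $K$ tends to this law
convolved with a Cauchy law of width $p\sqrt{\la_0}$. Equivalently, for
${\rm Im}\,\zeta>0$,
\be
\label{cauchy}
\frac1n\Big\langle\Tr(\zeta-K)^{-1}-\Tr(\zeta+ip\sqrt{\la_0}-K_0)^{-1}\Big\rangle
\to0\ .
\ee
These traces are bounded, so we may drop the conditioning on $\cE$ and fix a rigid spectrum
$x_1,\ldots,x_N$.

The form $R$ is the restriction of a block diagonal operator with
blocks $r(\la_a)$. By the resolvent identity, the limit in (\ref{cauchy}) is unaffected if the blocks are changed by
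matrices whose total mean rank, or total mean trace norm, is $o(k^2)$. We call such changes negligible. In particular $o(k)$ of the blocks
can be altered at will.

We first make the blocks depend on independent continuous variables. Let
$u_1,\ldots,u_k$ be independent with density proportional to $\rho$ on $J$. Give
$\la_a$ the rank $i$ for which $u_a\in(\gamma_{i-1},\gamma_i]$, and redraw it among the unused
ranks if it is already taken. This produces the required distribution. On average there are
$O(k^2/(N\theta))=o(k)$ redraws, and for all other $a$ rigidity gives
$|\la_a-u_a|\leq\Delta=N^{-1+\delta/2}$. We attach Gaussian vectors also to the
eigenvalues $\la_a$, put $x_i=0$ for $N<i\leq M$, and define
\be
\tilde r(u)=\sum_{i=1}^M\frac{u}{u-x_i}\,v_iv_i^T\ .
\ee
This function does not depend on which eigenvalues were chosen.

Replacing $r(\la_a)$ by $\tilde r(u_a)$ is negligible. To see this set
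$d=\sqrt{\Delta\alpha}$ and $\eta=\sqrt\alpha$, so that
$\Delta\ll d\ll\alpha\ll\eta\ll\theta$, and recall $\langle|v_i|^2\rangle=\alpha$. In
each block, the terms with $|x_i-u_a|\leq d$ have rank $O(Nd)=o(k)$. In the other
terms, moving $\la_a$ to $u_a$ costs a mean trace norm of at most
\be
C\alpha\Delta\sum_{|x_i-u_a|>d}(x_i-u_a)^{-2}\leq Ck\Delta/d=o(k)\ .
\ee
Among the $k$ added terms, those within $\eta$ of $u_a$ have mean rank
$O(k\eta/\theta)+o(k)=o(k)$, and the rest have mean trace norm $O(k\alpha/\eta)=o(k)$.

Since $\eta\ll\theta$, the law of $u_a$ is within $o(1)$ in total variation of that
of $u_a+\eta\xi_a$, with independent standard Cauchy variables $\xi_a$. So it is also negligible to use
the blocks $\tilde r(u_a+\eta\xi_a)$.

The average over the $\xi_a$ can now be done exactly, by the argument familiar from
the Lloyd model \cite{Lloyd,AizW}. For ${\rm Im}\,u>0$ the matrix $\tilde r(u)$ has
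nonpositive imaginary part. The trace $\Tr(\zeta-K)^{-1}$ is therefore a
bounded holomorphic function of each $u_a$ in the upper half plane. By Poisson's
formula, the average replaces each block by $\tilde r(u_a+i\eta)$.

By rigidity and (\ref{bv}), the mean of this block over the $v_i$ is a multiple of
$1_k$, with coefficient tending to $\beta-i\pi\la_0\rho(\la_0)$ uniformly on $J$. Its fluctuation obeys
\be
\big\langle\|\tilde r-\langle\tilde r\rangle_v\|_2^2\big\rangle_v
=\frac{k(k+1)}{N^2}\sum_{i=1}^M\Big|\frac{u_a+i\eta}{u_a+i\eta-x_i}\Big|^2
\leq\frac{Ck\alpha}\eta=o(k)\ ,
\ee
and so has mean trace norm $o(k)$. Both resolvents being compared are still bounded by $1/{\rm Im}\,\zeta$, so this is again negligible. Thus $K$ is replaced by
$K_0-i\pi\sqrt\tau\la_0\rho(\la_0)$, which proves (\ref{cauchy}).

We return to (\ref{jensen}). The $t$-average of $\log|x+t|$ is continuous and
bounded below, so its integral is lower semicontinuous under weak convergence. For $K_0$
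we use $\log|x|\leq\log(|x|+\eps)$. The Cauchy average of $\log|x+p\xi|$ is
$\log|x+ip|$, and $n/k^2\to\frac12$. We let $N\to\infty$, then $\eps\to0$, and optimise over
$\la_0$. Together with (\ref{upper}) this gives our result for the regime
(\ref{regime}):
\be
\label{res2}
\Sigma(\tau)\ \leq\ \liminf\frac{\log\langle\cN\rangle}{k^2}\ \leq\
\limsup\frac{\log\langle\cN\rangle}{k^2}\ \leq\ \log2\ ,
\ee
where
\be
\fl\Sigma(\tau)=\max_{0\leq p\leq\sqrt\tau}\left\{\frac14\int\!\!\int
\rho_{\rm sc}(x)\rho_{\rm sc}(y)\log\Big(1+\frac{4p^2}{(x+y)^2}\Big)dx\,dy
-\frac{p^2}2\right\}.
\ee
As $p\to0$ the first term is asymptotic to $\pi p\int\rho_{\rm sc}^2=8p/(3\pi)$.
The gain is linear and the cost quadratic, so $\Sigma(\tau)>0$ for every
$\tau>0$, with $\Sigma(\tau)\sim8\sqrt\tau/(3\pi)$ for small $\tau$. In contrast
$\log\cN_0=o(k^2)$.

\section{Stationary points for large wide frames}
\label{wide}

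Finally let $k/N\to\alpha\in(0,1)$, with $\sigma$ small and fixed. The blocks of $R$
are no longer close to scalars, and we expand in $\kappa$ instead. Constants now
depend only on $\alpha$ and $\mu$, and $o(\cdot)$ refers to $N\to\infty$.

As trial measure we take $P_N\,q_\La$ and the law of the $v_i$. The $\la_a$ and the
nonzero $w_i$ both follow $\rho$. The eigenvalues of $\Ga$ are the singular values of
$\La^{1/2}\Xi$ with independent signs. By \cite{MP} they follow a symmetric law $\psi$ whose Stieltjes transform
solves
\be
g(\zeta)=\int\frac{\rho(\la)\,d\la}{\zeta-\alpha\la g(\zeta)}\ .
\ee
The imaginary part of this equation gives
$\alpha\int\la|\zeta-\alpha\la g|^{-2}\rho\,d\la\leq1$. Hence
$|g|^2\leq1/(\alpha\la_-)$, and $\psi$ has a bounded density.

We condition on an event $\cE$ of probability $1-o(1)$, invariant under $\Ga\to-\Ga$. On it these three
empirical laws are within $o(1)$ of their limits, $\La\geq\la_-/2$, and the $x_i$, $\|\Ga\|$
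and $\|\sum_iv_iv_i^T\|$ are bounded by a constant.

Let $\eps=\sigma^{5/9}$ and $\phi(t)=\eps^{-1}\phi_1(t/\eps)$, where $\phi_1$ is a
smooth even probability density supported in $[-1,1]$. In (\ref{exact}) we shift
$\La\to\La-t$ and $\Ga\to\Ga+t$, and average over $t$ with weight $\phi$. Write
$R_\zeta$ for the form with blocks $r(\la_a-\zeta)$. Jensen's inequality gives
\be
\label{three}
\log\langle\cN\rangle\geq\Big\langle\int\phi(t)\big[h(t)+h_0(t)
+{\rm Re}\,\Phi(t+i0)\big]dt\Big\rangle-o(1)\ ,
\ee
with
\bea
h_0(t)&=&\sum_a\sum_{i\leq N-k}\log\Big|\frac{w_i-\la_a+t}{w_i-\la_a}\Big|
+\log\Big|\frac{\det[K_\Ga+t]}{\det K_\Ga}\Big|\ ,\\
\Phi(\zeta)&=&\log\frac{\det[K_\Ga+\zeta+\kappa R_\zeta]}{\det[K_\Ga+\zeta]}\ .
\eea
The term $h$ is the logarithm of $\omega_\sigma(\La-t,\Ga+t)/\omega_0(\La,\Ga)$ plus
the change of the logarithms of the one-particle weights in $P_N$.

On $\cE$ the function $h/N^2$ is smooth in $(t,\sigma)$ near the origin, vanishes
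there, and has bounded second derivatives. Its term linear in $t$ averages to zero, and so
does its term linear in $\sigma$, which is odd in $\Ga$. Thus $h$ contributes
$O(\eps^2N^2)$.

The two sets of numbers $w_i-\la_a$ and $(g_a+g_b)/2$ have limiting laws $\chi$ with bounded
density, compact support and nonnegative Fourier transform $\hat\chi$. For such a law
\be
\int\big(\log|x+t|-\log|x|\big)d\chi(x)
=\int_0^\infty\hat\chi(u)\,\frac{1-\cos tu}u\,du\ \geq0\ .
\ee
The convolution of $\phi$ with $\log|x|$ is continuous, and $\log|x|$ is upper semicontinuous.
So $h_0$ contributes at least $-o(N^2)$.

The gain comes from $\Phi$. Let $\zeta=t+iy$ with $|t|\leq\eps$ and $0<y\leq\eps$.
Then $R=R_\zeta$ has nonnegative imaginary part and $\|R\|\leq C/y$. The resolvents
$\cG_\theta=(K_\Ga+\zeta+\theta R)^{-1}$ with $\theta\geq0$ have norm at most $1/y$, and
\be
\label{expand}
\Phi=\int_0^\kappa\Tr R\cG_\theta\,d\theta=\kappa\Tr R\cG_0
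-\int_0^\kappa\theta\Tr R\cG_0R\cG_\theta\,d\theta\ .
\ee
Put $S=|\cG_0|$. From
$\cG_\theta=\cG_0-\theta\cG_0R\cG_0+\theta^2\cG_0R\cG_\theta R\cG_0$ we get
$\|S^{-1/2}\cG_\theta S^{-1/2}\|\leq C\sigma^2/y^4$, using $y^2\leq\sigma$. The last term in (\ref{expand}) is therefore bounded by
\be
\label{rem}
C\sigma^4y^{-4}\,\|S^{1/2}RS^{1/2}\|_2^2\ .
\ee

We average this over the $v_i$, which are independent of $S$. At fixed $y$ the
conditioning on $\cE$ changes our averages only by $o(N^2)$. The $a$th block of $R$ is
$\sum_ic_{ia}v_iv_i^T$, where for large $N$
\be
\fl\frac1N\sum_ic_{ia}=\varrho(\la_a-\zeta)+o(1)\ ,\qquad
\varrho=\mu-1+(1-\alpha)\,b\ ,\qquad \sum_i|c_{ia}|^2\leq\frac{CN}y\ .
\ee
Since $\psi$ has a bounded density, for large $N$ we also have
\be
\label{sums}
\fl\|S\|_2^2\leq\frac{CN^2}y\ ,\qquad
\max_b\sum_c\Big|\frac{g_b+g_c}2+\zeta\Big|^{-1}\leq CN\log\frac1y\ .
\ee
The mean of $R$ is bounded, so it contributes at most $CN^2/y$ to the squared norm in (\ref{rem}).

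For the fluctuation we extend $S$ by zero to symmetric matrices and divide it into
$k\times k$ blocks $S_{ab}$, labelled by the columns. By Wick's theorem the fluctuation contributes
\be
\frac1{N^2}\sum_{a,b}\Big(\sum_i\bar c_{ia}c_{ib}\Big)
\Big(\Tr S_{ab}\,\Tr S_{ba}+\Tr S_{ab}S_{ba}^T\Big)\ .
\ee
The second trace gives at most $CN/y^2$. For the first we note that $S$ is
dominated by the same function of the operator $\Om\mapsto(\Ga\Om+\Om\Ga)/2$ acting on all
$k\times k$ matrices. Taking the partial trace and using (\ref{sums}), the matrix
$(\Tr S_{ab})$ has norm at most $CN\log(1/y)$. Altogether the mean of (\ref{rem}) is at most
$CN^2\sigma^4y^{-5}\log^2y+o(N^2)$.

The first term in (\ref{expand}) is evaluated in the eigenbasis $e_b$ of $\Ga$. Define the measures
\be
\Theta_a=\frac12\sum_{b\neq c}e_b(a)^2\,\delta_{(g_b+g_c)/2}\ ,
\ee
which add up to the counting measure of the spectrum of $K_\Ga$. Then
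\be
\langle\Tr R\cG_0\rangle_v=\sum_a\varrho(\la_a-\zeta)
\int\frac{d\Theta_a(x)}{x+\zeta}+o(N^2)\ .
\ee
Let $\Phi_1(\zeta)$ be $\kappa$ times this sum, with $\varrho(\la_a-i0)$ in place of
$\varrho(\la_a-\zeta)$. By H\"older continuity and (\ref{sums}), the holomorphic function
$\Psi=\langle\Phi-\Phi_1\rangle/N^2$ satisfies
\be
\label{Psi}
\limsup_{N\to\infty}|\Psi(t+iy)|\leq C\sigma^4y^{-5}\log^2y
+C\sigma\sqrt\eps\,\log\frac1y\ .
\ee
It is also bounded by $C/y^2$, uniformly in $N$.

To reach the real axis we use the standard almost analytic extension
$\tilde\phi=\sum_{j\leq6}\phi^{(j)}(t)(iy)^j/j!$. The $y$-derivative of
$\int\tilde\phi\,\Psi(t+iy)\,dt$ is $-i\int\phi^{(7)}(t)(iy)^6\Psi(t+iy)\,dt/6!$, whence
\be
\fl\Big|\int\phi(t)\Psi(t+i0)\,dt\Big|\leq\frac C\eps\int_{-\eps}^\eps
|\Psi(t+i\eps)|\,dt+\frac C{\eps^8}\int_0^\eps\!\!\int_{-\eps}^\eps
y^6|\Psi(t+iy)|\,dt\,dy\ .
\ee
By (\ref{Psi}) and Fatou's lemma, the upper limit of this expression is
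$O(\sigma^{11/9}\log^2\sigma)$. So we may replace $\Phi$ by $\Phi_1$ in (\ref{three}).

The integral $\int\phi(t)(x+t+i0)^{-1}dt$ equals $-i\pi\phi(x)$ plus a real odd
function of $x$. The latter drops out by the symmetry $\Ga\to-\Ga$. With
${\rm Im}\,\varrho(\la-i0)=(1-\alpha)\pi\la\rho(\la)$ we find
\be
\label{gain}
\fl{\rm Re}\Big\langle\int\phi(t)\Phi_1(t+i0)\,dt\Big\rangle
=\pi^2\kappa(1-\alpha)\Big\langle\sum_a\la_a\rho(\la_a)\int\phi\,d\Theta_a\Big\rangle\ .
\ee
The limiting density of the spectrum of $K_\Ga$ is continuous, with value $2\int\psi^2>0$ at
zero. For small $\sigma$ and large $N$ we thus have $\sum_a\int\phi\,d\Theta_a\geq cN^2$. Each single term is at most
$CN$, because $\psi$ is bounded. The $\la_a$ in a small enough fixed neighbourhood of $\la_\pm$ therefore carry
at most half of the sum, and (\ref{gain}) is at least $c\,\sigma N^2$.

All errors are $O(\sigma^{10/9})N^2+o(N^2)$. Combining with (\ref{upper}) we obtain our last
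result. For every $\alpha\in(0,1)$ and $\mu>1$ there are $c,\sigma_0>0$ such that, if $k/N\to\alpha$, $M/N\to\mu$
and $0<\sigma<\sigma_0$,
\be
\label{res3}
c\,\sigma\ \leq\ \liminf\frac{\log\langle\cN\rangle}{N^2}\ \leq\
\limsup\frac{\log\langle\cN\rangle}{N^2}\ \leq\ \alpha^2\log2\ .
\ee
This is to be compared with $\cN_0\leq3^N$.

\section{Conclusions}
\label{concs}

We have expressed the mean number of stationary points of the Gaussian Procrustes
problem, for any number of columns, through the joint eigenvalue density of a Wishart
matrix. Compared with the case $k=1$ of \cite{FT1,FT2} there is one new factor, the
determinant of the effective Hessian for rotations inside the frame.

This factor reverses the effect of weak noise. For frames of fixed size the mean number
initially grows whenever $k\geq2$. For large frames its logarithm reaches order $k^2$, the
largest order that the algebraic bound (\ref{upper}) allows. Equation (\ref{gain}) displays the mechanism.
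The gain is of first order in $\sigma$ and is the product of two densities of nearly flat directions, one for the
rotations and one for the motion of the plane. The cost in probability is of higher order.

Our bounds fix the order of $\log\langle\cN\rangle$ but not its constant. It also remains to decide whether a
typical sample has as many stationary points as the mean, and how many of them are local minima.

\end{document}
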